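\documentclass[twocolumn,aps,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{The Jamming Exponent in Aggregation of Rectangles and Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the aggregation of $d$-dimensional boxes that merge along matching facets. A system of $N$ unit cubes jams with about $N^\alpha$ frozen boxes, and the exponent $\alpha$ has so far been known only from simulations. Under two explicit scaling assumptions, we calculate it from the rate equations by an expansion in $1/d$ and find $\alpha=2(d-1)/[3(2d-1)]+O(d^{-2})$. For rectangles this gives $2/9$, within $3\%$ of the measured value $0.229$, and in high dimensions it gives $\alpha\to1/3$. We also prove, without assumptions, that the largest possible number of frozen boxes is of order $N^{(d-1)/(2d-1)}$. Hence $\alpha<1/2$ in every dimension, which disproves the earlier assertion that $\alpha\to1$. Slowly decaying finite-size corrections can account for the larger exponents reported in three and four dimensions.
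\end{abstract}
\maketitle

\section{Introduction}

Irreversible aggregation controls the sizes of polymers, aerosol particles, and planetesimals \cite{smol,fl,krb}. In the classical description, a cluster is specified by its mass, and growth exponents often follow from mass conservation and dimensional analysis. When these arguments fail, as they do at some gelation transitions, the exponent is an eigenvalue of a nonlinear scaling equation \cite{gib,lee,ef}. Such anomalous exponents are usually found numerically.

Ben-Naim, Ben-Naim, and Krapivsky \cite{bbk} encountered an anomalous exponent in a geometric setting. In their model, two rectangles can merge only along sides of equal length, so a system of $N$ unit squares eventually jams. Their simulations show that the mean number of frozen rectangles obeys
\begin{equation}
\label{FN}
F\sim N^\alpha,\qquad \alpha=0.229\pm0.002 .
\end{equation}
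They expressed the other exponents of the process through $\alpha$, but obtained no theoretical value for $\alpha$ itself. For $d$-dimensional boxes they reported $\alpha=0.33$ and $0.40$ at $d=3$ and $4$, and stated that $\alpha\to1$ as $d\to\infty$. The reverse process of fragmentation has been treated analytically \cite{bk}, but we know of no such treatment for aggregation.

In this paper, we calculate $\alpha$ using $1/d$ as a small parameter. Our main result is
\begin{equation}
\label{main}
\alpha=\frac{2(d-1)}{3(2d-1)}+O(d^{-2}).
\end{equation}
This formula has no adjustable parameter. It gives $\alpha\approx2/9$ for rectangles and the limit $\alpha\to1/3$ in high dimensions.

Our second result concerns the largest number $f_{\max}$ of boxes in a jammed state. For every $d\geq2$,
\begin{equation}
\label{fmax}
c_d\,N^{\frac{d-1}{2d-1}}\leq f_{\max}\leq C_d\,N^{\frac{d-1}{2d-1}},
\end{equation}
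with positive constants $c_d$ and $C_d$. Therefore $\alpha<1/2$ in all dimensions.

The two results differ in status. Equation \eqref{fmax} is proved in section II. Equation \eqref{main} comes from a formal asymptotic solution of the rate equations, based on assumptions stated in sections III and IV, and it is not a rigorous theorem. At $d=2$ it is an approximation that does not supersede the measurement \eqref{FN}.

The calculation borrows two established ideas. Its leading order is a variant of the constant-flux argument for aggregation \cite{crz}. Its next order fixes an anomalous exponent through a solvability condition, as has been done for one-component coagulation with nearly constant kernels \cite{bf}.

\section{The Jammed State}

A box is specified by its integer sides ${\bf x}=(x_1,\ldots,x_d)$. Two boxes whose sides agree in every direction except possibly $k$ merge along that direction at rate $2/N$. Their $k$th sides add, and the other sides are unchanged. The process starts from $N$ unit cubes. It stops when every two of the remaining $f$ boxes differ in at least two sides, and $F=\langle f\rangle$.

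For rectangles, the $f$ horizontal sides of a jammed state are distinct, and so are the $f$ vertical sides. By the rearrangement inequality, the total area is smallest for the rectangles $i\times(f+1-i)$ with $1\leq i\leq f$. Hence
\begin{equation}
f(f+1)(f+2)\leq 6N
\end{equation}
in every realization. This is a rigorous counterpart of the heuristic bound $\alpha<1/3$ of Ref.~\cite{bbk}.

For general $d$, label each frozen box by the direction $k$ of a longest side and by its cross section ${\bf y}$, the list of its other $d-1$ sides. Two boxes with the same label could merge, so the labels are distinct. If $m$ is the largest entry of ${\bf y}$ and $B$ is the product of the other $d-2$ entries, the volume of the box is at least $m^2B$.

We now count the labels with $m^2B\leq v$, where $v\geq1$. There are $d(d-1)$ choices for $k$ and for the position of $m$. For each $m\leq v^{1/d}$ there are at most $m^{d-2}$ choices for the other entries, and these values of $m$ contribute at most $v^{(d-1)/d}$ in total.

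For $m>v^{1/d}$, set $r=1-1/(2d)$ and use $1\leq(v/m^2B)^r$. The number of choices for the other entries is then at most
\begin{equation}
\Big(\frac{v}{m^2}\Big)^{r}\Big(\sum_{y=1}^m y^{-r}\Big)^{d-2}
\leq(2d)^{d-2}\,v^r\,m^{-3/2}.
\end{equation}
The sum of $m^{-3/2}$ over $m>v^{1/d}$ is at most $3v^{-1/(2d)}$. Therefore, at most $K_d\,v^{(d-1)/d}$ frozen boxes have volume up to $v$, where $K_d=d(d-1)[1+3(2d)^{d-2}]$. At most $N/v$ boxes have larger volume, so
\begin{equation}
f\leq K_d\,v^{(d-1)/d}+N/v .
\end{equation}
The choice $v=N^{d/(2d-1)}$ gives the upper bound in \eqref{fmax}.

For the lower bound, take one copy of each box whose sides lie in $\{2,\ldots,L+1\}$ and have a sum divisible by $L$. There are $L^{d-1}$ such boxes. Any $d-1$ sides determine the last, so no two of them can merge. Choose the largest $L$ with
\begin{equation}
L^{d-1}(L+1)^d+L+2\leq N ,
\end{equation}
and put the remaining cubes into one stick of unit cross section. Its length exceeds $L+1$, so it differs from the other boxes in every side. Each box can be assembled by allowed mergers, first into rows and then into layers. This jammed state is therefore reached with positive probability, and $L\sim N^{1/(2d-1)}$ completes the proof of \eqref{fmax}.

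Linear growth of $F$ does occur if the limits are taken in the opposite order. Fix $N\geq2$ and let $d\to\infty$. Two cubes can merge in $d$ directions, a cube and a domino in one direction, and two dominoes with different axes in none. With probability tending to one, the cubes thus pair into dominoes with distinct axes, and a leftover cube joins one of them. Consequently $F\to\lfloor N/2\rfloor$, and the limits $d\to\infty$ and $N\to\infty$ do not commute.

\section{Aggregation Kinetics}

In an infinite system, the density $R({\bf x},t)$ obeys the $d$-dimensional version of the rate equation of Ref.~\cite{bbk}. For large boxes, sums become integrals:
\begin{eqnarray}
\label{rate}
\frac{\partial R}{\partial t}&=&\sum_{k=1}^d\Big[\int_0^{x_k}du\,R_k(u)R_k(x_k-u)\nonumber\\
&&\qquad-\,2R\int_0^\infty du\,R_k(u)\Big].
\end{eqnarray}
Here $R_k(u)$ is the density of the box obtained from ${\bf x}$ by replacing $x_k$ with $u$.

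Our first assumption is the scaling hypothesis of Ref.~\cite{bbk}, extended to $d$ dimensions. We assume that
\begin{equation}
\label{scaling}
R\simeq\frac{1}{t\,w}\,G({\bf x}/w),\qquad w\sim t^{1/D},
\end{equation}
with an integrable function $G$, and that a finite system jams at a time of order $N$. The prefactor in \eqref{scaling} is required by \eqref{rate}, but the exponent $D$ is not determined. The total density is $\rho\sim w^{d-1}/t$, and $F\sim N\rho(N)$ gives
\begin{equation}
\label{alphaD}
\alpha=\frac{d-1}{D}.
\end{equation}
If the boxes with sides of order $w$ retained a finite fraction of the material, we would have $D=2d-1$, which saturates \eqref{fmax}. Instead, material leaks into long, thin boxes, and $D$ depends on the rate of this leakage.

To find $D$, we describe a box by its volume $V$, the sum of its sides $S$, and its shape ${\bf p}$:
\begin{equation}
V=\prod_k x_k,\qquad S=\sum_k x_k,\qquad p_k=\frac{x_k}{S}.
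\end{equation}
We then write
\begin{equation}
\label{ansatz}
R=\frac{\Phi(z,{\bf p})}{t\,S},\qquad z={\rm const}\times\frac{V}{S^\beta\,t^{1/a}} .
\end{equation}
This is only a change of variables in \eqref{scaling}, provided that $a>0$ and
\begin{equation}
\label{Dab}
D=a(d-\beta).
\end{equation}

Replacing $x_k$ with $u=x_k\eta/z$ multiplies $V$ by $\eta/z$ and multiplies $S$ by
\begin{equation}
\label{sigma}
\sigma_k=1+p_k\left(\eta/z-1\right).
\end{equation}
Hence $R_k(u)=f_k(\eta)/(tS)$, where
\begin{equation}
\label{fk}
f_k(\eta)=\sigma_k^{-1}\,\Phi\big(\eta\,\sigma_k^{-\beta},{\bf p}'\big)
\end{equation}
and ${\bf p}'$ is the shape after the replacement. Note that $f_k$ depends on $z$ as a parameter. Since $du=x_k\,d\eta/z$, the rate equation becomes
\begin{equation}
\label{exact}
-\frac{z^{2-a}}{a}\,\frac{\partial}{\partial z}\big(z^a\Phi\big)=\sum_k p_k\,Q[f_k](z).
\end{equation}
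Here $Q[f]=f*f-2f\int_0^\infty f$ is the Smoluchowski operator with constant kernel, and $*$ denotes convolution.

A given large box is absent at early times and disappears at late times. At fixed ${\bf x}$ we have $R\propto z^a\Phi$, so $z^a\Phi$ vanishes both as $z\to\infty$ and as $z\to0$. Multiplying \eqref{exact} by $z^{a-2}$ and integrating gives
\begin{equation}
\label{sum}
\sum_k p_k\int_0^\infty dz\,z^{a-2}\,Q[f_k](z)=0 .
\end{equation}
This sum rule states that as many boxes of each size are destroyed as are created. It holds for every shape and in every dimension.

\section{High-Dimensional Aggregation}

Consider nearly cubic boxes, meaning those for which every $p_k$ is of order $1/d$. The exponent $D$ is common to all shapes, so it suffices to determine it for these. Changing one side of such a box by a finite factor changes $V$ by the same factor, but barely changes $S$.

Our second assumption is that the scaling function has a regular large-$d$ limit. Precisely, we assume that $a$ and $\beta$ can be chosen, with finite limits as $d\to\infty$, so that for nearly cubic boxes
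\begin{equation}
\label{expansion}
\Phi(z,{\bf p})=\Psi(z)+\Phi_1(z,{\bf p})+O(d^{-2}).
\end{equation}
The profile $\Psi$ is nonzero and independent of shape. The correction $\Phi_1$ is of order $1/d$, and it changes by $O(d^{-2})$ when one side changes by a finite factor. The quantity
\begin{equation}
\epsilon=\sum_k p_k^2
\end{equation}
is an example of a function with these two properties. We also assume that the expansion can be integrated term by term.

\subsection{Leading order}

To leading order, $\sigma_k=1$ and $f_k=\Psi$ for all $k$. Since $\sum_kp_k=1$, the sum rule \eqref{sum} reduces to
\begin{equation}
\label{lead}
\iint du\,dv\,\Psi(u)\Psi(v)\big[(u+v)^{n}-u^{n}-v^{n}\big]=0,
\end{equation}
with $n=a-2$. The bracket is positive for $n>1$ and negative for $n<1$. Therefore
\begin{equation}
\label{a3}
a=3
\end{equation}
at leading order, and \eqref{alphaD} and \eqref{Dab} give $\alpha\to1/3$.

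The value \eqref{a3} has a simple interpretation. The weights $p_k$ in \eqref{exact} show that mergers along direction $k$ occur at a rate proportional to $x_k$, so the longer sides grow faster. As a caricature, let the sides double independently at rates $x_k$, in the manner of Rubin's construction for urns \cite{davis}. Each side then diverges at a random time with some density $\varphi(\tau)$. The probability that it equals a large power of two, $x$, at time $\tau$ approaches $\varphi(\tau)/x$. The probability of ever visiting ${\bf x}$ is thus $(S/V)\int\varphi^d\,d\tau$.

This probability depends on the box only through $S$ and $V$, which motivates \eqref{expansion}. Apart from powers of $S$, a fraction $1/V$ of the material passes through nearly cubic boxes of volume $V$. In the actual process it is shared among roughly $V$ different sizes, and each box holds $V$ cubes. The density of a given size is then of order $V^{-3}$, and its lifetime is of order $V^3$.

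\subsection{The scaling function}

We now prove that the leading-order problem has a positive solution. Let $\mu_n=\int_0^\infty z^n\Psi\,dz$, and choose the constant in \eqref{ansatz} so that $\mu_0=1$. Equation \eqref{exact} becomes
\begin{equation}
\label{profile}
(z^3\Psi)'=3z\,(2\Psi-\Psi*\Psi).
\end{equation}
We need a solution with $\mu_0=1$ and $z^3\Psi\to0$ as $z\to\infty$. Substituting $\Psi=hg$, with $h(z)=z^{-3}e^{-6/z}$, gives
\begin{equation}
\label{volterra}
g(z)=C-\iint_{u+v<z}du\,dv\,K(u,v)\,g(u)g(v),
\end{equation}
where $K=3(u+v)\,e^{6/(u+v)}h(u)h(v)$. Because $4/(u+v)\leq1/u+1/v$, this kernel is integrable over the positive quadrant.

Replace $g$ with $\max(g,0)$ inside the integral. For every $C>0$ there is then a unique nonincreasing solution, and $g(\infty)$ depends continuously on $C$ by Gronwall's inequality. For small $C$ we have $g(\infty)\geq C-C^2\iint K>0$. Whenever $g(\infty)\geq0$, integration of \eqref{profile} yields
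\begin{equation}
\label{ginf}
g(\infty)=6\mu_1(1-\mu_0),
\end{equation}
and hence $\mu_0\leq1$.

Suppose that $g(\infty)\geq0$ for arbitrarily large $C$. The bound $\mu_0\leq1$ forces $g$ to fall to $C/2$ at a point $z_0$ with $C\int_0^{z_0}h\leq2$. In particular, $z_0\to0$ as $C\to\infty$. Equation \eqref{volterra} also gives $C/2\leq C^2\iint_{u+v<z_0}K$, so
\begin{equation}
\int_0^{z_0}h\leq4\iint_{u+v<z_0}K .
\end{equation}
Up to powers of $z_0$, the left side is $e^{-6/z_0}$ and the right side is $e^{-18/z_0}$. This is a contradiction.

By continuity, some $C$ gives $g(\infty)=0$, and \eqref{ginf} then gives $\mu_0=1$. The solution is strictly positive, since \eqref{volterra} would make $g$ negative beyond a finite zero. Moreover,
\begin{equation}
g(z)=\iint_{u+v>z}Kg(u)g(v)\leq{\rm const}\times\frac{g(z/2)}{z}
\end{equation}
for large $z$. Thus $\Psi$ vanishes faster than any power at both ends. This is consistent with our neglect of merger partners that are far from cubic.

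\subsection{The first correction}

Expanding \eqref{fk} to first order in $\sigma_k-1$ gives
\begin{equation}
f_k=\Psi+\Phi_1+p_k\chi-\frac{p_k}{z}\,\eta\chi+O(d^{-2}),
\end{equation}
where all functions are evaluated at $\eta$ and
\begin{equation}
\chi(\eta)=\Psi(\eta)+\beta\eta\Psi'(\eta).
\end{equation}
The linearization of $Q$ about $\Psi$ is
\begin{equation}
Q'[g]=2\Psi*g-2\mu_0\,g-2\Psi\int_0^\infty g .
\end{equation}
Up to terms of order $d^{-2}$, the right side of \eqref{exact} is therefore
\begin{equation}
\label{rhs}
Q[\Psi]+Q'[\Phi_1+\epsilon\chi]-\frac{\epsilon}{z}\,Q'[\eta\chi].
\end{equation}

For any function $g$, direct integration shows that
\begin{equation}
\int_0^\infty\! z\,Q'[g]\,dz=0,\qquad
\int_0^\infty\! Q'[g]\,dz=-2\mu_0\int_0^\infty\! g .
\end{equation}
The first identity removes the unknown correction $\Phi_1$ from the sum rule. The second reduces the last term of \eqref{rhs} to the integral
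\begin{equation}
\int_0^\infty\eta\chi\,d\eta=(1-2\beta)\mu_1 .
\end{equation}
We must also allow for a small shift of $a$ in \eqref{lead}. The sum rule \eqref{sum} then reads
\begin{equation}
\label{solv}
\Lambda\,(a-3)+2\mu_0\mu_1(1-2\beta)\,\epsilon=O(d^{-2}),
\end{equation}
where
\begin{equation*}
\Lambda=\iint\! du\,dv\,\Psi(u)\Psi(v)\Big[u\ln\frac{u+v}{u}+v\ln\frac{u+v}{v}\Big]>0 .
\end{equation*}

Equation \eqref{solv} must hold for all nearly cubic shapes. The first term is independent of shape, while $\epsilon$ varies among these shapes by an amount of order $1/d$. The two terms must therefore vanish separately to this order:
\begin{equation}
a=3+O(d^{-2}),\qquad \beta=\frac12+O(d^{-1}).
\end{equation}
Neither value depends on the form of $\Psi$. Substitution into \eqref{Dab} gives
\begin{equation}
\label{D}
D=3d-\frac32+O(d^{-1}),
\end{equation}
and \eqref{alphaD} yields the announced result \eqref{main}.

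No further condition arises at this order. To see this, write $\Phi_1=\epsilon\Psi_1$ and $J=Q'[\chi]-z^{-1}Q'[\eta\chi]$. We may take $\int\Psi_1=0$ by adding a multiple of $z\Psi'$, which corresponds to rescaling $z$. In terms of Laplace transforms with variable $q$, the first-order equation is
\begin{equation}
q\hat\Psi_1''-\hat\Psi_1'-6(1-\hat\Psi)\hat\Psi_1=-3\hat J ,
\end{equation}
with $\hat\Psi_1(0)=\hat\Psi_1(\infty)=0$. Since $\hat\Psi<1$ for $q>0$, the maximum principle excludes nonzero homogeneous solutions of this boundary-value problem. The expansion of the solution at small $q$ contains the term $-\frac32\hat J'(0)\,q^2\ln q$, which represents a forbidden $z^{-3}$ tail. This term is absent exactly when $\int zJ\,dz=0$, that is, when $\beta=1/2$.

The exponent $D$ also fixes the distribution of material. Boxes with sides of order $w$ hold a fraction $w^{2d-1}/t$ of the total volume, which decays as $t^{-1/3}$ to the order calculated. By the scaling argument of Ref.~\cite{bbk}, frozen boxes whose shortest side is $\omega$ hold a fraction $m_\omega\sim\omega^{-\gamma}$, with
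\begin{equation}
\gamma=D-2d+2=d+\frac12+O(d^{-1}).
\end{equation}

\section{Finite Systems}

For rectangles, our formulas give $\alpha\approx2/9$ and $\gamma\approx5/2$, while the measurement \eqref{FN} gives $0.229$ and $2.37$. The difference exceeds the quoted error, as one expects from an expansion truncated at $d=2$. A useful comparison is the combination $d-D/3$, which tends to $1/2$ according to \eqref{D}. It equals $2/3$ in the solvable case $d=1$, where $D=1$, and \eqref{FN} gives $0.544\pm0.013$ at $d=2$.

For $d=3$ and $4$, the values $4/15$ and $2/7$ from \eqref{main} lie well below those reported in Ref.~\cite{bbk}. The following estimate indicates that finite-size effects are large enough to explain the gap.

Consider a cross section ${\bf y}$ with product $A$ and largest entry $m$. It first appears in a box whose remaining side is of order $m$, and $z\sim1$ places this event at time $t\sim(Am^{1/2})^3$. Boxes with this cross section subsequently merge end to end and leave one frozen box. We thus expect $F$ to be roughly proportional to the number $M_d(N)$ of cross sections with
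\begin{equation}
A\,m^{1/2}\leq N^{1/3}.
\end{equation}
This step is heuristic, because it applies \eqref{ansatz} with $\beta=1/2$ to boxes that are far from cubic.

To evaluate $M_d$, we use the Dirichlet series
\begin{equation}
\sum_{\bf y}(Am^{1/2})^{-s}=\sum_{m\geq1}m^{-s/2}\big(H_m^{d-1}-H_{m-1}^{d-1}\big),
\end{equation}
where $H_m=\sum_{y\leq m}y^{-s}\simeq\zeta(s)+m^{1-s}/(1-s)$. The $j$th term in the binomial expansion of $H_m^{d-1}$ has a pole at $s_j=2j/(2j+1)$. Collecting the residues gives
\begin{equation*}
M_d\simeq\sum_{j=1}^{d-1}\binom{d-1}{j}(2j+1)^{j-1}\,\zeta(s_j)^{d-1-j}\,N^{s_j/3}.
\end{equation*}
The $j$th term is associated with plates that have $j+1$ long sides. In particular,
\begin{subequations}
\label{M34}
\begin{align}
M_3&\simeq5N^{4/15}-4.895\,N^{2/9},\\
M_4&\simeq49N^{2/7}-66.56\,N^{4/15}+17.97\,N^{2/9}.
\end{align}
\end{subequations}

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}
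\hline
$d$&$2$&$3$&$4$\\
\hline
Rigorous upper bound&$0.333$&$0.400$&$0.429$\\
Reported in Ref.~\cite{bbk}&$0.229$&$0.33$&$0.40$\\
\hline
Local exponent, $N=10^5$&$0.222$&$0.330$&$0.397$\\
Local exponent, $N=10^7$&$0.222$&$0.307$&$0.366$\\
Local exponent, $N=10^9$&$0.222$&$0.295$&$0.347$\\
Equation \eqref{main}&$0.222$&$0.267$&$0.286$\\
\hline
\end{tabular}
\caption{The exponent $\alpha$. The local exponents $d\ln M_d/d\ln N$ are evaluated from $M_2\simeq N^{2/9}$ and Eqs.~\eqref{M34}.}
\label{tab}
\end{table}

The leading corrections are negative and decay very slowly, as $N^{-2/45}$ for $d=3$ and $N^{-2/105}$ for $d=4$. No such correction appears for rectangles. As Table~\ref{tab} shows, the local exponents at moderate $N$ are close to the reported values. This is only a consistency check, since Ref.~\cite{bbk} does not give the system sizes used for $d>2$, and our estimate omits a constant factor multiplying $N$. It does predict that the local exponents in three and four dimensions keep decreasing as $N$ grows.

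\section{Conclusions}

We calculated the jamming exponent for aggregation of boxes through the first two orders in $1/d$. In high dimensions, changing one side hardly affects the others' share of the mergers, and the $d$-variable scaling problem reduces to an equation in one variable. Volume conservation then acts as a solvability condition at each of the two orders. The result is two thirds of the exponent of the most populous jammed state, and it comes within $3\%$ of the measured value for rectangles.

We also proved that this most populous state has of order $N^{(d-1)/(2d-1)}$ boxes. The exponent therefore cannot approach one in high dimensions, whether or not the scaling assumptions hold.

Several questions remain open. We have not proved that the process approaches the scaling solution constructed here, and even the inequality $\alpha>0$ lacks a rigorous proof. The exact exponent for rectangles is also still unknown. The next order of the expansion is the natural route to a sharper value, but $\Phi_1$ no longer drops out at that order, so the calculation requires the profile itself.

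\end{document}
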